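\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{A Short Misspecification Analysis of the Random-Effects MLE of the Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signal-to-noise ratio of a high-dimensional linear model is often estimated by maximizing a Gaussian random-effects likelihood. Hu and Li proved that this estimator remains consistent and asymptotically normal when the coefficients are fixed, the noise is heteroscedastic or correlated, and the design has independent symmetric sub-Gaussian entries. We give a short proof of their theorems from two lemmas. The first replaces the design by a Gaussian one, an entry at a time. The second treats the Gaussian design, where the limit law is a quotient of known characteristic functions. The only result taken from random matrix theory is the Mar\v{c}enko--Pastur law for Gaussian matrices, with no rate of convergence. The proof also needs less: design entries with vanishing third and bounded twelfth moments, and $\|\beta\|_\infty=o(1)$ in place of $\|\beta\|_\infty=o(p^{-1/4})$.
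\end{abstract}

\section{Introduction}
The signal-to-noise ratio (SNR) of a linear model determines heritability in genetics and guides the choice of penalty in ridge regression. When the number of features is comparable to the sample size, it is commonly estimated by treating the coefficients and the errors as two i.i.d.\ Gaussian samples and computing the maximum likelihood estimator (MLE). Alternatives include moment estimators \cite{dicker14,hll} and EigenPrism \cite{janson}.

Several papers ask whether the MLE survives a failure of its working model. Jiang \cite{jiang96} allowed non-Gaussian random effects, and Jiang et al.\ \cite{jiang16} allowed sparse ones. Dicker and Erdogdu \cite{de16,de17} handled fixed coefficients under Gaussian design and noise, using rotational invariance to couple the problem to a random-effects model. Hu and Li \cite{hl} reached non-Gaussian designs and heteroscedastic or correlated noise. Their proof inserts random signs into the rows and columns of the design, applies a normal approximation for Rademacher quadratic forms \cite{chat08}, and evaluates the conditional mean and variance by leaving out one or two rows or columns. This takes fifteen lemmas, together with the Hanson--Wright inequality and an $O_P(1/n)$ rate for linear spectral statistics. We know of no other proof of their theorems.

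The contribution of the present paper is a proof that evaluates nothing under the non-Gaussian design. Upper bounds on four derivatives of the score show that the design may be taken to be Gaussian. The Gaussian case then follows from the independence of the length and the direction of a Gaussian vector.

The techniques have well-known sources. The replacement method is Lindeberg's \cite{lindeberg}; it was applied to resolvents by Chatterjee \cite{chat06}, and matching of higher moments was developed in \cite{tv,eyy}. The block linearization in Appendix~\ref{app:comparison} is standard; see \cite{ky}. Randomizing the direction of the coefficient vector is the idea of Dicker and Erdogdu, and we apply it to the noise as well. Finding a variance by subtracting that of an independent statistic is in the spirit of Pierce \cite{pierce}. What we add is the comparison bound of Lemma~\ref{lem:comparison} and the short derivation of the limit law in Lemma~\ref{lem:gaussian}.

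Section~\ref{sec:methods} defines the model and the estimator, and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} derives them from the two lemmas, and Section~\ref{sec:discussion} notes what is left open. The appendices list the standard facts we use and prove the lemmas.

\section{Methods}\label{sec:methods}

\subsection{High-dimensional Linear Models with General Noise}
We observe an $n\times p$ matrix $Z=(z_{ij})$ and the response
\[
y=Z\beta+\eps .
\]
All limits are taken as $n\to\infty$, and $\|\cdot\|$ is the Euclidean or operator norm. The positive constants $\tau,C_0,\gamma_0,\sigma_0$ below do not depend on $n$.
\begin{itemize}
\item[(A1)] We have $n/p\to\tau$. The $z_{ij}$ are independent, with $\E z_{ij}=\E z_{ij}^3=0$, $\E z_{ij}^2=1$ and $\E z_{ij}^{12}\le C_0$.
\item[(A2)] The vector $\beta$ is deterministic, with $\|\beta\|^2=\gamma_0\sigma_0^2$. The noise $\eps$ is independent of $Z$, and $\|\eps\|^2/n\toP\sigma_0^2$.
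\end{itemize}
The target of estimation is the SNR $\gamma_0$.

\subsection{The Gaussian Random-Effects MLE}
For $\gamma>0$ and $k=1,2$, put
\[
G_\gamma=\Big(I_n+\frac{\gamma}{p}ZZ^\top\Big)^{-1},\qquad
m(\gamma)=\frac1n\trace G_\gamma,\qquad
q_k(\gamma)=\frac1n\,y^\top G_\gamma^k\,y .
\]
Under the working model $y\mid Z\sim\N(0,\sigma^2G_\gamma^{-1})$, the likelihood equations are $\sigma^2=q_1(\gamma)$ and
\begin{equation}\label{eq:score}
S(\gamma):=m(\gamma)q_1(\gamma)-q_2(\gamma)=0 .
\end{equation}
The estimating function of \cite{hl} is $\Delta=S/m$, which has the same roots. We call $\hat\gamma$ a \emph{consistent sequence of roots} if $\hat\gamma\toP\gamma_0$ and $S(\hat\gamma)=0$ with probability tending to one. We write $\hat\sigma^2=q_1(\hat\gamma)$.

\section{Main Results}\label{sec:results}
We state one consistency theorem and one central limit theorem, and then specialize them to the two noise models of \cite{hl}.

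\subsection{Consistency}
\begin{theorem}\label{thm:consistency}
Under (A1) and (A2), equation \eqref{eq:score} has a consistent sequence of roots. For every such sequence, $\hat\sigma^2\toP\sigma_0^2$.
\end{theorem}

\subsection{Asymptotic Normality}
Let $b_\pm=(1\pm\sqrt\tau)^2$. The Mar\v{c}enko--Pastur law $\mu_\tau$ has density $\sqrt{(b_+-x)(x-b_-)}/(2\pi\tau x)$ on $[b_-,b_+]$ and mass $\max\{1-1/\tau,0\}$ at zero. Define
\[
h_k(\gamma,\tau)=\int\frac{\mu_\tau(\mathrm dx)}{(1+\gamma x)^k},\qquad
D(\gamma)=h_2(\gamma,\tau)-h_1^2(\gamma,\tau).
\]
Thus $D(\gamma)$ is the variance of $(1+\gamma x)^{-1}$ under $\mu_\tau$, and it is positive and continuous on $(0,\infty)$. We need one further assumption.
\begin{itemize}
\item[(A3)] We have $\|\beta\|_\infty\to0$, $\|\eps\|_\infty=o_P(\sqrt n)$, and, for some $\kappa\ge0$,
\[
n^{-1/2}\big(\|\eps\|^2-n\sigma_0^2\big)\Longrightarrow\N(0,2\kappa\sigma_0^4).
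\]
\end{itemize}

\begin{theorem}\label{thm:clt}
Under (A1)--(A3), every consistent sequence of roots satisfies
\begin{equation}\label{eq:clt}
\sqrt n\,(\hat\gamma-\gamma_0)\Longrightarrow
\N\left(0,\;2\gamma_0^2\left(\frac{1}{h_2(\gamma_0,\tau)-h_1^2(\gamma_0,\tau)}+\kappa-\tau-1\right)\right).
\end{equation}
\end{theorem}

\subsection{Independent Noise and Correlated Gaussian Noise}
\begin{corollary}\label{cor:hl}
Assume (A1), and let $\beta$ be deterministic with $\|\beta\|^2=\gamma_0\sigma_0^2$. Let $\eps$ be centered and independent of $Z$, with variances $\sigma_i^2$ whose average is $\sigma_0^2$.
\begin{itemize}
\item[(a)] Suppose the $\eps_i$ are independent and $\max_i\E|\eps_i|^{4+\delta}=O(1)$ for some $\delta>0$. Then the conclusions of Theorem~\ref{thm:consistency} hold. If also $\|\beta\|_\infty\to0$ and $\kappa=(2n\sigma_0^4)^{-1}\sum_i\Var(\eps_i^2)$ is constant in $n$, then \eqref{eq:clt} holds.
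\item[(b)] Suppose $\eps\sim\N(0,\Sigma)$ with $\max_i\sigma_i^2=O(1)$ and $\|\Sigma\|_F=o(n)$. Then the conclusions of Theorem~\ref{thm:consistency} hold. If also $\|\beta\|_\infty\to0$, $\|\Sigma\|=O(1)$, and $\kappa=(n\sigma_0^4)^{-1}\|\Sigma\|_F^2$ is constant in $n$, then \eqref{eq:clt} holds.
\end{itemize}
\end{corollary}

\subsection{Remarks}
Symmetric unit-variance entries with uniformly bounded sub-Gaussian norms satisfy the moment conditions in (A1). Hence part (a) contains Theorems 3.1 and 3.3 of \cite{hl}, and part (b) contains Theorems 3.2 and 3.4. The conditions $\|\beta\|_\infty=o(p^{-1/4})$ and $\sqrt n\,|n/p-\tau|\to0$ imposed there are weakened to $\|\beta\|_\infty\to0$ and $n/p\to\tau$.

The proof accounts for each term in \eqref{eq:clt}. The term $1/(h_2-h_1^2)$ is what one obtains when the working model is correct. In that model the squared lengths of the coefficient and noise vectors fluctuate, and they contribute $\tau$ and $1$ respectively. Both contributions are removed, and the true fluctuation $\kappa$ of $\|\eps\|^2$ is put in their place.

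\section{Proof of the Main Results}\label{sec:proofs}
Dividing $y$ by $\sigma_0$ does not change the roots of \eqref{eq:score}, so from now on $\sigma_0=1$. We write $D_0=D(\gamma_0)$. The letter $C$ denotes a constant that does not depend on $n$ and may change from line to line.

\subsection{Supporting Lemmas}
Let $Z'$ be an $n\times p$ matrix of i.i.d.\ $\N(0,1)$ entries, independent of $(Z,\eps)$. The following two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Comparison of designs]\label{lem:comparison}
Assume (A1) and fix $\gamma,K>0$. Let $\beta$ and $\eps$ be deterministic, with $\|\beta\|\le K$ and $\|\eps\|\le K\sqrt n$. Let $F$ be $S(\gamma)$ or $q_1(\gamma)$, regarded as a function of the design through both $G_\gamma$ and $y$. Then, for $|t|\le K\sqrt n$,
\[
\big|\E e^{\ii tF(Z)}-\E e^{\ii tF(Z')}\big|
\le C\,\frac{|t|}{\sqrt n}\left(\frac1{\sqrt n}+\|\beta\|_\infty^2+\frac{\|\eps\|_\infty^2}{n}\right),
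\]
where $C$ depends only on $\gamma$, $K$, $C_0$ and upper and lower bounds for $n/p$.
\end{lemma}

\begin{lemma}[Gaussian design]\label{lem:gaussian}
Assume (A1) and (A2), and let the entries of $Z$ be $\N(0,1)$. Then, for each $\gamma>0$,
\begin{equation}\label{eq:lln}
S(\gamma)\toP\Big(\frac{\gamma_0}{\gamma}-1\Big)D(\gamma),\qquad q_1(\gamma_0)\toP1 .
\end{equation}
If (A3) also holds, then
\begin{equation}\label{eq:scoreclt}
\sqrt n\,S(\gamma_0)\Longrightarrow\N\big(0,\;2D_0+2D_0^2(\kappa-\tau-1)\big).
\end{equation}
\end{lemma}

\subsection{Reduction to the Gaussian Design}
The conclusions of Lemma~\ref{lem:gaussian} hold for every design satisfying (A1). To see this, condition on $\eps$ and apply Lemma~\ref{lem:comparison} on the event $\|\eps\|^2\le2n$, whose probability tends to one. For fixed $t$ the bound is $O(n^{-1/2})$ by (A2) alone. For $t=s\sqrt n$ with $s$ fixed, it is $o_P(1)$ under (A3). The conditional characteristic functions are bounded, so in both cases the difference of the unconditional ones tends to zero. The first choice of $t$ transfers \eqref{eq:lln}, and the second transfers \eqref{eq:scoreclt}.

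\subsection{Proof of Theorem \ref{thm:consistency}}
Fix a compact interval $\mathcal I\subset(0,\infty)$ with $\gamma_0$ in its interior. Since $\|G_\gamma\|\le1$ and $\gamma\,\mathrm dG_\gamma/\mathrm d\gamma=G_\gamma^2-G_\gamma$, the first two derivatives of $G_\gamma$, $G_\gamma^2$ and $m$ are bounded by $C$ on $\mathcal I$. Therefore
\begin{equation}\label{eq:smooth}
\sup_{\mathcal I}\big(|q_1'|+|S'|+|S''|\big)\le L_n:=C\|y\|^2/n=O_P(1),
\end{equation}
where the last step uses $\E\|Z\beta\|^2=n\gamma_0$ and (A2).

By \eqref{eq:smooth}, the convergence of $S$ in \eqref{eq:lln} is uniform on $\mathcal I$. The limit is continuous, positive to the left of $\gamma_0$ and negative to the right. Hence $S$ has a root in $\mathcal I$ with probability tending to one, and the smallest such root is consistent. For any consistent sequence of roots, \eqref{eq:smooth} and \eqref{eq:lln} give $\hat\sigma^2=q_1(\gamma_0)+o_P(1)\toP1$. \qed

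\subsection{Proof of Theorem \ref{thm:clt}}
With probability tending to one, $\hat\gamma\in\mathcal I$ and $0=S(\gamma_0)+(\hat\gamma-\gamma_0)S'(\tilde\gamma)$ for some $\tilde\gamma$ between $\gamma_0$ and $\hat\gamma$. For small fixed $\eta>0$, \eqref{eq:smooth} gives
\[
\left|S'(\tilde\gamma)-\frac{S(\gamma_0+\eta)-S(\gamma_0)}{\eta}\right|\le L_n\big(\eta+|\hat\gamma-\gamma_0|\big).
\]
By \eqref{eq:lln}, the difference quotient tends in probability to $-D(\gamma_0+\eta)/(\gamma_0+\eta)$. Letting $\eta\downarrow0$ shows that $S'(\tilde\gamma)\toP-D_0/\gamma_0$. Thus
\[
\sqrt n\,(\hat\gamma-\gamma_0)=\frac{\gamma_0}{D_0}\sqrt n\,S(\gamma_0)+o_P(1),
\]
and \eqref{eq:clt} follows from \eqref{eq:scoreclt}. \qed

\subsection{Proof of Corollary \ref{cor:hl}}
The mean of $\|\eps\|^2$ is $n$. Its variance is $O(n)$ in case (a) and $2\|\Sigma\|_F^2=o(n^2)$ in case (b), so (A2) holds. In both cases $\E\|\eps\|_\infty^4\le\sum_i\E\eps_i^4=O(n)$, so $\|\eps\|_\infty=o_P(\sqrt n)$.

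It remains to check the limit law in (A3). In case (a) it is trivial if $\kappa=0$. Otherwise it follows from Lyapunov's theorem, because $\sum_i\E|\eps_i^2-\sigma_i^2|^{2+\delta/2}=O(n)=o(n^{1+\delta/4})$. In case (b) it follows from \eqref{eq:chisq} below, with the eigenvalues of $\Sigma$ as weights. \qed

\section{Discussion}\label{sec:discussion}
We have obtained the theorems of \cite{hl} from one comparison inequality and one Gaussian calculation. The noise enters only through $\|\eps\|$ and $\|\eps\|_\infty$, which is why independent and correlated errors need no separate arguments. The plug-in confidence intervals of \cite{hl} are deduced there from the statements of these theorems, and we have not revisited them.

Hu and Li also ask about skewed covariates. Condition (A1) allows asymmetric entries but not a nonzero third moment, so that question is not settled here. The third moment is used once, to cancel the cubic Taylor term in the proof of Lemma~\ref{lem:comparison}. We have made no attempt to lower the number of moments from twelve.

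\appendix
\section{Preliminaries}
Besides classical limit theorems, we use the following four facts.

\paragraph{Mar\v{c}enko--Pastur law \cite{mp}, \cite[Chapter 3]{bs}.}
If $Z$ has i.i.d.\ $\N(0,1)$ entries and $n/p\to\tau$, the empirical distribution of the eigenvalues of $ZZ^\top/p$ converges weakly to $\mu_\tau$ in probability.

\paragraph{Block inversion.}
Let $H$ be symmetric with inverse $R$, and let $e_a$ be the $a$th coordinate vector. Suppose the matrix obtained by deleting row and column $a$ of $H$ is invertible. Let $R^{(a)}$ be its inverse, with zeros inserted as row and column $a$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
R=R^{(a)}+R_{aa}ff^\top,\qquad f=e_a-R^{(a)}He_a .
\end{equation}

\paragraph{Moments of linear forms.}
If the $X_j$ are independent and centered, with uniformly bounded eighth moments, then for deterministic $c$,
\begin{equation}\label{eq:moment}
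\E\Big(\sum_jc_jX_j\Big)^8\le C\|c\|^8 .
\end{equation}
Indeed, a term of the expansion has mean zero if some index occurs exactly once, and $\sum_j|c_j|^k\le\|c\|^k$ for $k\ge2$.

\paragraph{Weighted chi-square sums.}
If the $\omega_i$ are i.i.d.\ $\N(0,1)$, $\max_i|c_i|\le C$ and $t$ is fixed, then
\begin{equation}\label{eq:chisq}
\E\exp\Big(\frac{\ii t}{\sqrt n}\sum_{i=1}^nc_i(\omega_i^2-1)\Big)
=\exp\Big(-\frac{t^2}{n}\sum_{i=1}^nc_i^2+O(n^{-1/2})\Big).
\end{equation}
This holds because $\log\E e^{\ii s(\omega_1^2-1)}=-s^2+O(|s|^3)$ as $s\to0$.

\section{Proofs of the Supporting Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:comparison}}\label{app:comparison}

\subsubsection*{Linearization}
Write $G=G_\gamma$ and $X=\sqrt{\gamma/p}\,Z$, and define
\[
H=\begin{pmatrix}I_n&X\\X^\top&-I_p\end{pmatrix},\qquad
J=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\qquad
u=\frac1{\sqrt n}\begin{pmatrix}\eps\\ \sqrt{p/\gamma}\,\beta\end{pmatrix}.
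\]
Then $\|u\|\le C$. Since $H^2=\diag(I_n+XX^\top,\,I_p+X^\top X)\succeq I$, the inverse $R=H^{-1}$ exists and $\|R\|\le1$, whatever the value of $Z$. Deleting row and column $a$ of $H$ leaves a matrix of the same form, so also $\|R^{(a)}\|\le1$. Direct multiplication shows that
\[
R=\begin{pmatrix}G&GX\\X^\top G&X^\top GX-I_p\end{pmatrix}.
\]
As $(I_n\ \ X)\,u=y/\sqrt n$, the first block of $Ru$ is $Gy/\sqrt n$, and
\begin{equation}\label{eq:linear}
q_1=u^\top Ru+\frac{p\|\beta\|^2}{\gamma n},\qquad
q_2=u^\top RJRu,\qquad
m=\frac1n\trace(JR).
\end{equation}
The design now appears only in $R$. For $1\le a\le n+p$, put
\[
w_a=n^{-1/2}+|(Ru)_a|+|(RJRu)_a|,\qquad v_a=n^{-1/2}+|u_a| .
\]

\subsubsection*{Moments of $w_a$}
We claim that whenever the design has independent centered entries with uniformly bounded eighth moments,
\begin{equation}\label{eq:wmoment}
\E w_a^8\le Cv_a^8 .
\end{equation}
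By \eqref{eq:schur}, $Re_a=R_{aa}f$ and $Ru=R^{(a)}u+(f^\top u)Re_a$. Hence
\[
(Ru)_a=R_{aa}\,f^\top u,\qquad
(RJRu)_a=R_{aa}\,f^\top JR^{(a)}u+(RJR)_{aa}\,f^\top u .
\]
The two diagonal entries are at most one in absolute value. Substituting the definition of $f$ gives
\[
w_a\le2v_a+2\big|e_a^\top HR^{(a)}u\big|+\big|e_a^\top HR^{(a)}JR^{(a)}u\big| .
\]
The vectors $R^{(a)}u$ and $R^{(a)}JR^{(a)}u$ have norm at most $C$, vanish in coordinate $a$, and are independent of row $a$ of $H$. Each off-diagonal entry of that row is either zero or $\sqrt{\gamma/p}$ times a design entry. By \eqref{eq:moment}, applied conditionally, the last two terms have eighth moments at most $Cn^{-4}\le Cv_a^8$. This proves \eqref{eq:wmoment}.

\subsubsection*{Derivatives in One Entry}
The bounds in this step are deterministic. Fix $(i,j)$, and let $a=i$, $b=n+j$ and $\partial=\partial/\partial z_{ij}$. Then
\[
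M:=\partial H=\sqrt{\gamma/p}\,\big(e_ae_b^\top+e_be_a^\top\big),\qquad
\partial^kR=(-1)^kk!\,(RM)^kR .
\]
By \eqref{eq:linear}, for $1\le k\le4$,
\[
\partial^kq_1=(-1)^kk!\,u^\top(RM)^kRu,\qquad
\partial^kq_2=(-1)^kk!\sum_{l=0}^ku^\top(RM)^lRJR(MR)^{k-l}u .
\]
Each product contains $k$ factors $M$, separated by matrices of norm at most one. At each end, a factor $M$ acts on $Ru$ or $RJRu$, and it involves only coordinates $a$ and $b$ of that vector. When $k=1$, it pairs coordinate $a$ at one end with coordinate $b$ at the other. Consequently $F=q_1$ and $F=q_2$ satisfy
\begin{equation}\label{eq:deriv}
|\partial F|\le Cn^{-1/2}w_aw_b,\qquad
|\partial^kF|\le Cn^{-k/2}(w_a^2+w_b^2)\quad(k=2,3,4).
\end{equation}
Since $M$ has rank two, $|\partial^km|\le Cn^{-1-k/2}\le Cn^{-k/2}w_aw_b$. Also $|m|\le1$ and $|q_1|\le C$. By the product rule, \eqref{eq:deriv} holds for $F=S=mq_1-q_2$ too.

Let $\theta=|t|/\sqrt n\le K$ and $d_k=|t\,\partial^kF|$. The chain rule, the inequality $2d_1^2d_2\le d_1^4+d_2^2$ and \eqref{eq:deriv} give
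\begin{equation}\label{eq:fourth}
|\partial^4e^{\ii tF}|\le d_4+4d_1d_3+3d_2^2+6d_1^2d_2+d_1^4\le C\theta\,\Psi(w_a,w_b),
\end{equation}
where
\[
\Psi(r,s)=n^{-3/2}(r^2+s^2)+n^{-1}(r^4+s^4)+r^4s^4 .
\]
The three terms of $\Psi$ come from $d_4$, from $d_1d_3$ and $d_2^2$, and from $d_1^4$, in that order.

Write $w_a(x)$ for the value of $w_a$ when entry $(i,j)$ is set to $x$. The vectors $\partial(Ru)$ and $\partial(RJRu)$ have norm at most $Cn^{-1/2}$, and $w_a(0)\ge n^{-1/2}$. Hence
\begin{equation}\label{eq:stable}
w_a(x)\le(1+C|x|)\,w_a(0),
\end{equation}
and likewise for $w_b$.

\subsubsection*{Replacement}
Change $Z$ into $Z'$ one entry at a time. At the step for $(i,j)$, let $\varphi(x)$ be the value of $e^{\ii tF}$ when that entry is $x$ and the others have their current values. By \eqref{eq:fourth}, \eqref{eq:stable} and Taylor's theorem,
\[
\Big|\varphi(x)-\sum_{k=0}^3\varphi^{(k)}(0)\frac{x^k}{k!}\Big|
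\le C\theta\,x^4(1+|x|)^8\,\Psi\big(w_a(0),w_b(0)\big).
\]
The quantities evaluated at zero are bounded and independent of $z_{ij}$ and $z'_{ij}$. These two variables have the same first three moments and bounded twelfth moments. The Taylor polynomials therefore cancel in expectation, and
\[
|\E\varphi(z_{ij})-\E\varphi(z'_{ij})|
\le C\theta\,\E\Psi\big(w_a(0),w_b(0)\big)\le C\theta\,\Psi(v_a,v_b).
\]
The last step uses H\"older's inequality and \eqref{eq:wmoment}, applied to the current design with entry $(i,j)$ set to zero.

Finally, $\|v\|\le C$, and so $\|v\|_4^4\le C\|v\|_\infty^2\le C$. Summing over all entries yields
\[
\big|\E e^{\ii tF(Z)}-\E e^{\ii tF(Z')}\big|
\le C\theta\big(n^{-1/2}\|v\|^2+\|v\|_4^4+\|v\|_4^8\big)
\le C\theta\big(n^{-1/2}+\|u\|_\infty^2\big).
\]
By the definition of $u$, this is the stated bound. \qed

\subsection{Proof of Lemma \ref{lem:gaussian}}

\subsubsection*{Diagonalization}
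For orthogonal $O_1$ and $O_2$, the map $(Z,\beta,\eps)\mapsto(O_1ZO_2^\top,O_2\beta,O_1\eps)$ preserves $m$, $q_1$, $q_2$ and the law of $Z$. Hence, given $\eps$, the joint law of these statistics depends only on $\|\beta\|$ and $\|\eps\|$. We may therefore replace $\beta$ by $\sqrt{\gamma_0}\,\xi/\|\xi\|$ and $\eps$ by $\|\eps\|\,\zeta/\|\zeta\|$, where $\xi\sim\N(0,I_p)$ and $\zeta\sim\N(0,I_n)$ are independent of each other and of $(Z,\eps)$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $ZZ^\top/p$. Express $\xi$ and $\zeta$ in the right and left singular bases of $Z$. They remain standard Gaussian, and $\lambda,\xi,\zeta,\eps$ remain independent. In these coordinates $G_\gamma=\diag(g_1,\dots,g_n)$ with $g_i=(1+\gamma\lambda_i)^{-1}$, and
\[
y_i=A\sqrt{\gamma_0\lambda_i}\,\xi_i+B\zeta_i,\qquad
A=\frac{\sqrt p}{\|\xi\|}\toP1,\qquad B=\frac{\|\eps\|}{\|\zeta\|}\toP1 .
\]
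For $i>p$ we have $\lambda_i=0$, and we set $\xi_i=0$. The average of the $g_i$ is $m$, so the Mar\v{c}enko--Pastur law gives
\begin{equation}\label{eq:Dn}
D_n:=\frac1n\sum_{i=1}^n(m-g_i)^2\toP D(\gamma).
\end{equation}

\subsubsection*{Limits in Probability}
The sum $n^{-1}\sum_ic_ig_iy_i^2$ equals $q_1$ for the weights $c_i=1$, and it equals $S$ for $c_i=m-g_i$. In both cases it expands as $A^2U_1+2ABU_2+B^2U_3$, where
\[
U_1=\frac{\gamma_0}{\gamma n}\sum_ic_i(1-g_i)\xi_i^2,\qquad
U_2=\frac1n\sum_ic_ig_i\sqrt{\gamma_0\lambda_i}\,\xi_i\zeta_i,\qquad
U_3=\frac1n\sum_ic_ig_i\zeta_i^2 .
\]
Here we used $\gamma\lambda_ig_i=1-g_i$. Given $\lambda$, each $U_k$ is an average of independent terms with variances at most $C$, so it is within $O_P(n^{-1/2})$ of its conditional mean. For $c_i=1$ and $\gamma=\gamma_0$, this gives $q_1(\gamma_0)\toP1$. For $c_i=m-g_i$ we have $\sum_ic_i=0$ and $n^{-1}\sum_ic_ig_i=-D_n$, whence
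\begin{equation}\label{eq:U}
U_1\toP\frac{\gamma_0}{\gamma}D(\gamma),\qquad U_2\toP0,\qquad U_3\toP-D(\gamma).
\end{equation}
This proves \eqref{eq:lln}.

\subsubsection*{Asymptotic Distribution of $S(\gamma_0)$}
Take $\gamma=\gamma_0$ and $c_i=m-g_i$, and define
\[
T_1=\sqrt n\,(U_1+2U_2+U_3),\qquad
T_2=\sqrt n\Big(\frac{\|\zeta\|^2}{n}-\frac{\|\xi\|^2}{p}\Big),\qquad
T_3=\sqrt n\Big(\frac{\|\eps\|^2}{n}-1\Big).
\]
Given $\lambda$, the variables $\omega_i=\sqrt{g_i}\,(\sqrt{\gamma_0\lambda_i}\,\xi_i+\zeta_i)$ are i.i.d.\ $\N(0,1)$. Since $\sum_ic_i=0$, we have $T_1=n^{-1/2}\sum_ic_i(\omega_i^2-1)$. By \eqref{eq:chisq} and \eqref{eq:Dn} for $T_1$, the classical central limit theorem for $T_2$, and (A3) for $T_3$,
\[
T_1\Longrightarrow\N(0,2D_0),\qquad
T_2\Longrightarrow\N\big(0,2(1+\tau)\big),\qquad
T_3\Longrightarrow\N(0,2\kappa).
\]
Each of $\|\xi\|^2/p$, $\|\zeta\|^2/n$ and $\|\eps\|^2/n$ is $1+O_P(n^{-1/2})$. The same is then true of $A$ and $B$, and $\sqrt n\,(A^2-B^2)=T_2-T_3+o_P(1)$. Using \eqref{eq:U}, we obtain
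\begin{align*}
\sqrt n\,S(\gamma_0)
&=T_1+\sqrt n\,\big\{(A^2-1)U_1+2(AB-1)U_2+(B^2-1)U_3\big\}\\
&=T_1+D_0\sqrt n\,(A^2-B^2)+o_P(1),
\end{align*}
that is,
\begin{equation}\label{eq:key}
\sqrt n\,S(\gamma_0)-D_0T_2=T_1-D_0T_3+o_P(1).
\end{equation}

The two terms on the left of \eqref{eq:key} are independent. Indeed, $S$ depends on $\xi$ and $\zeta$ only through their directions, while $T_2$ is a function of their lengths. On the right, $T_1$ is a function of $(\lambda,\xi,\zeta)$ and $T_3$ is a function of $\eps$, so these are independent as well. Taking characteristic functions and dividing by a factor with a nonzero limit gives
\[
\E e^{\ii t\sqrt nS(\gamma_0)}
=\frac{\E e^{\ii tT_1}\;\E e^{-\ii tD_0T_3}+o(1)}{\E e^{-\ii tD_0T_2}}
\longrightarrow\exp\Big(-t^2\big\{D_0+D_0^2\kappa-D_0^2(1+\tau)\big\}\Big).
\]
L\'evy's continuity theorem now yields \eqref{eq:scoreclt}. \qed

\end{document}
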